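\documentclass[a4paper,12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[a4paper]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand\C{\mathbb{C}}
\newcommand\R{\mathbb{R}}
\newcommand\h{\mathbf{H}}
\newcommand\wt{\widetilde}

\title{A short proof that extremal quasiconformal mappings in the Heisenberg group are lifts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Timsit proved that a quasiconformal map between certain domains of revolution in the Heisenberg group, if it carries one extremal density to the other, is the lift of a map between domains of the half-plane. We give a short proof of this theorem. It rests on a choice of angular coordinate which reduces the contact condition to one scalar identity. Only first derivatives of the map occur, and the extremality of the densities is not used. We also recover the differential equation satisfied by such a map, and the uniqueness up to rotations of the minimiser of the mean distortion between two cylinders.
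\end{abstract}

\section*{Introduction and statement of results}

Minimisers of a mean distortion tend to be more rigid in the Heisenberg group than in the plane. Balogh, F\"assler and Platis found a minimiser between spherical annuli \cite{BFP} and showed that it is essentially unique \cite{BFP2}. Timsit \cite{Tim} treated cylinders, and then explained both cases by a general theorem which brings the problem down to the half-plane. He later interpreted these two examples through quadratic differentials \cite{Tim2}. In the opposite direction, Platis \cite{Pla} showed that area-preserving quasiconformal maps of the hyperbolic plane can be lifted. Our aim is to simplify the proof of the general theorem of \cite{Tim}.

We first fix notation, and refer to \cite{KR1,KR2} for the general theory. The Heisenberg group $\h=\C\times\R$ carries the vector field and the contact form
\[ Z=\partial_z+i\overline z\,\partial_t,\qquad
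\omega=dt-i\overline z\,dz+iz\,d\overline z=dt+2|z|^2d\theta,\]
where $\theta=\arg z$. Vectors in $\ker\omega$ are \emph{horizontal}, and a map which preserves them is \emph{contact}. For a contact map $f=(f_1,f_2)$, put
\[ \ell_f=|Zf_1|-|\overline Zf_1|,\qquad K(\cdot,f)=\frac{|Zf_1|+|\overline Zf_1|}{\ell_f}.\]
Throughout, a \emph{quasiconformal map} between domains of $\h$ is a $C^1$ contact diffeomorphism with $\ell_f>0$ and $K(\cdot,f)$ bounded. This includes the maps of \cite{Tim}, which are $C^2$ and orientation preserving, with $f^*\omega$ a nowhere vanishing multiple of $\omega$. As $v$ runs over the nonzero horizontal vectors at a point, the least and greatest values of $|df_1(v)|/|dz(v)|$ are $\ell_f$ and $K(\cdot,f)\ell_f$. The \emph{mean distortion} of $f$ for a density $\rho$ is $\int K(\cdot,f)^2\rho^4\,dL^3$.

The projection
\[ \Pi(z,t)=t+i|z|^2 \]
makes the complement of the vertical axis a circle bundle over the upper half-plane $\mathbb H$. Take two conformal rectangles in $\mathbb H$, and pull their extremal densities back by $\Pi$. The main result, Theorem \ref{main}, says that a quasiconformal map between the two preimages which respects the boundary faces and carries the first density to the second is a lift by $\Pi$. This is Theorem 3.2.4 of \cite{Tim}, without its assumption that the pulled back densities are themselves extremal. (Statement numbers, and the comparison below, refer to the 2016 arXiv version of \cite{Tim}.)

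The original proof shows by a length comparison that a horizontal foliation is preserved (Proposition 3.2.7). It obtains the speed along the leaves from the minimal stretching property of \cite{BFP2} (Proposition 3.2.8), and turns extremality into an analytic condition by computing a modulus (Proposition 3.2.3). It ends with a long elimination between the second derivatives of the map (Proposition 3.2.5).

We keep the length comparison, which goes back to Gr\"otzsch and which \cite{Tim} adapts from \cite{BFP2}, and we notice that it already gives the speed. The rest is replaced by one observation. In coordinates which straighten the foliation, the unknown functions do not depend on the variable $s$ along the leaves. The contact condition can then be differentiated in $s$ without differentiating them. This gives an autonomous first order equation along each fibre of $\Pi$, and a periodic solution of such an equation is constant. Behind these coordinates is the classical idea of Lie that a contact map preserving a Legendrian foliation is the prolongation of a map of the space of leaves.

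Section 1 introduces the densities and the coordinates. Section 2 proves the main theorem, and quotes no other result. Section 3 deduces the uniqueness theorem for cylinders \cite[Theorem 2.2.1]{Tim} and ends with the example of spherical annuli.

\section{Densities and adapted coordinates}

\subsection{The condition on densities}

\begin{definition}[\textbf{Push-forward and pull-back}]
The push-forward of a density $\rho$ by a quasiconformal map $f$ is $f_*\rho=(\rho/\ell_f)\circ f^{-1}$. The same formula is used for a plane map $g$, with $\ell_g=|\partial_wg|-|\partial_{\overline w}g|$. The pull-back of a density $\rho$ on a domain of $\mathbb H$ is $\Pi^*\rho=2|z|\,\rho\circ\Pi$.
\end{definition}

\begin{notation}
Let $R_{a,b}=\{s+ix \mid 0<s<a,\ 0<x<b\}$. Let
\[ \phi:R_{a,b}\to\Omega\subset\mathbb H,\qquad \psi:R_{a',b'}\to\Omega'\subset\mathbb H\]
be biholomorphisms which extend to homeomorphisms of the closures, and put $k=a'/a$. On $\wt\Omega=\Pi^{-1}(\Omega)$ we set
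\[ \zeta_\phi=s+ix=\phi^{-1}\circ\Pi .\]
This function extends continuously to the compact closure of $\wt\Omega$ (if $\Omega$ is unbounded, closures include the point at infinity). The boundary of $\wt\Omega$ is the union of four \emph{faces} $\{s=0\}$, $\{s=a\}$, $\{x=0\}$, $\{x=b\}$. The densities we consider are
\[ \rho_\phi=\frac1{a\,|\phi'\circ\phi^{-1}|}\ \text{ on }\Omega,\qquad
\wt\rho_\phi=\Pi^*\rho_\phi=\frac{2|z|}{a\,|\phi'(\zeta_\phi)|}\ \text{ on }\wt\Omega .\]
Everything defined for $\phi,a,b$ is defined in the same way for $\psi,a',b'$. Finally, $\mathcal F_{\phi,\psi}$ is the set of quasiconformal maps from $\wt\Omega$ onto $\wt\Omega'$ which extend continuously to the closure and send each face into the corresponding face.
\end{notation}

Since $d\Pi=\omega+2i\overline z\,dz$, we have on horizontal vectors
\begin{equation}\label{metric}
d\zeta_\phi=\frac{2i\overline z}{\phi'(\zeta_\phi)}\,dz,\qquad |d\zeta_\phi|=a\,\wt\rho_\phi\,|dz| .
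\end{equation}
We measure horizontal vectors with $|d\zeta_\phi|$ and $|d\zeta_\psi|$. Accordingly, the \emph{stretch} of a quasiconformal map $f:\wt\Omega\to\wt\Omega'$ on a nonzero horizontal vector $v$ is $|d(\zeta_\psi\circ f)(v)|/|d\zeta_\phi(v)|$.

\begin{lemma}\label{stretch}
We have $f_*\wt\rho_\phi=\wt\rho_\psi$ almost everywhere if and only if the least stretch of $f$ equals $k$ at every point. The greatest stretch is always $K(\cdot,f)$ times the least one.
\end{lemma}

\begin{proof}
By \eqref{metric}, the stretch on $v$ is $k\,(\wt\rho_\psi\circ f)/\wt\rho_\phi$ times $|df_1(v)|/|dz(v)|$. Its least value is therefore the continuous function $k\,(\wt\rho_\psi/f_*\wt\rho_\phi)\circ f$, and its greatest value is $K(\cdot,f)$ times this.
\end{proof}

\subsection{Choice of the angular coordinate}

Write $S^1=\R/2\pi\mathbb Z$, and define on $R_{a,b}$ the smooth functions
\[ m_\phi=\frac{|\phi'|^2}{2(\Im\phi)^2}>0,\qquad P_\phi(s,x)=\int_{a/2}^s m_\phi(\sigma,x)\,d\sigma .\]

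\begin{lemma}\label{coord}
There is a smooth real function $\tau$ on $R_{a,b}$ such that, with $\alpha=\theta+\tau(s,x)$,
\begin{equation}\label{normal}
\frac{\omega}{2|z|^2}=d\alpha+P_\phi(s,x)\,dx .
\end{equation}
\end{lemma}

\begin{proof}
Write $\phi=u+iv$. Then $\omega/(2|z|^2)=d\theta+du/(2v)$, and
\[ d\Big(\frac{du}{2v}\Big)=\frac{du\wedge dv}{2v^2}=m_\phi\,ds\wedge dx=d(P_\phi\,dx).\]
So $du/(2v)-P_\phi\,dx$ is a closed form on a rectangle. Take for $\tau$ a primitive of it.
\end{proof}

From now on, the \emph{adapted coordinates} $(s,x,\alpha)$ identify $\wt\Omega$ with $]0,a[\,\times\,]0,b[\,\times S^1$, and likewise for $\wt\Omega'$. Rotations around the vertical axis are translations in $\alpha$. By \eqref{normal}, the horizontal plane is spanned by $\partial_s$ and $\partial_x-P_\phi\,\partial_\alpha$.

\section{Reduction to the half-plane}

\subsection{Statement of the theorem}

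\begin{theorem}\label{main}
Let $f\in\mathcal F_{\phi,\psi}$ satisfy $f_*\wt\rho_\phi=\wt\rho_\psi$. Then there is a quasiconformal map $g:\Omega\to\Omega'$ such that
\[ \Pi\circ f=g\circ\Pi\qquad\text{and}\qquad g_*\rho_\phi=\rho_\psi .\]
It extends to a homeomorphism of the closures which sends each side of $\Omega$ onto the corresponding side of $\Omega'$. More precisely, in adapted coordinates,
\begin{equation}\label{form}
f(s,x,\alpha)=(ks,\varphi(x),\alpha+\alpha_0),
\end{equation}
where $\alpha_0$ is a constant and $\varphi:\,]0,b[\,\to\,]0,b'[$ is a $C^1$ diffeomorphism with bounded derivative such that, for all $s$ and $x$,
\begin{equation}\label{ode}
\dot\varphi(x)\ge k,\qquad k\,m_\psi(ks,\varphi(x))\,\dot\varphi(x)=m_\phi(s,x).
\end{equation}
\end{theorem}

\begin{remark}
Theorem 3.2.4 of \cite{Tim} assumes that $f$ carries the extremal density of one lifted curve family to that of another, and that these two extremal densities are $\Pi^*\rho_\phi$ and $\Pi^*\rho_\psi$. It is therefore contained in Theorem \ref{main}. The equation in \eqref{ode} is that of \cite[Proposition 3.1.2]{Tim}. It says that $g$ preserves hyperbolic area, which is the lifting condition of \cite{Pla}.
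\end{remark}

\subsection{Proof of the theorem}

Let $f$ be as in the theorem. There are two steps. The first separates the variable $s$ from the other two.

\begin{proposition}\label{leaves}
There is a $C^1$ diffeomorphism $(X,A)$ from $]0,b[\,\times S^1$ onto $]0,b'[\,\times S^1$ such that
\[ f(s,x,\alpha)=(ks,X(x,\alpha),A(x,\alpha)).\]
\end{proposition}

\begin{proof}
Fix $(x',\alpha')\in\,]0,b'[\,\times S^1$. The curve $\gamma(\sigma)=f^{-1}(k\sigma,x',\alpha')$, $0<\sigma<a$, is horizontal. Put $w=\zeta_\phi\circ\gamma$. Since $\zeta_\psi\circ f\circ\gamma$ has speed $k$, Lemma \ref{stretch} gives $|\dot w|\le1$.

A limit point of $\gamma$ as $\sigma\to0$ is sent by $f$ to a point where $\zeta_\psi=ix'$. That is a boundary point lying on no face other than $\{s=0\}$, so the limit point itself lies on $\{s=0\}$. Hence $\Re w\to0$ as $\sigma\to0$. In the same way, $\Re w\to a$ as $\sigma\to a$.

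Thus $\int_0^a\Re\dot w\,d\sigma=a$ with $|\dot w|\le 1$. This forces $\dot w=1$, so $w(\sigma)=\sigma+ix$ for a constant $x$. By \eqref{normal}, $\alpha$ is constant along $\gamma$ too. So the diffeomorphism $f^{-1}$ has the form $(k\sigma,x',\alpha')\mapsto(\sigma,x(x',\alpha'),\alpha(x',\alpha'))$, and the proposition follows.
\end{proof}

The second step shows that $f$ preserves the fibres of $\Pi$. The indices $x$ and $\alpha$ denote partial derivatives.

\begin{proposition}\label{fibres}
We have $A_x=0$ and $X_\alpha=0$.
\end{proposition}

\begin{proof}
Fix $(x,\alpha)$, and put $p(s)=P_\phi(s,x)$ and $q(s)=P_\psi(ks,X(x,\alpha))$. Since $f$ is contact, the form $dA+q\,dX$ vanishes on $\partial_x-p\,\partial_\alpha$. That is,
\begin{equation}\label{contact}
A_x-p(s)A_\alpha+q(s)X_x-p(s)q(s)X_\alpha=0\qquad(0<s<a).
\end{equation}
Only $p$ and $q$ depend on $s$ here. They are smooth and vanish at $s=a/2$. Let $p_j$ and $q_j$ be their $j$-th derivatives at that point. Then $p_j$ is a smooth function of $x$ alone, $q_j$ is a smooth function of $X$ alone, and $p_1,q_1>0$. At $s=a/2$, the identity \eqref{contact} and its first two derivatives in $s$ read
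\begin{equation}\label{jets}
A_x=0,\qquad q_1X_x=p_1A_\alpha,\qquad 2p_1q_1X_\alpha=q_2X_x-p_2A_\alpha .
\end{equation}
The last two equations give
\[ X_\alpha=G(x,X)\,A_\alpha,\qquad\text{where}\quad G(x,X)=\frac{p_1q_2-p_2q_1}{2p_1q_1^2}.\]
As $A_x=0$ and $(X,A)$ is a diffeomorphism, $A_\alpha$ never vanishes, so it has constant sign. For fixed $x$, the real function $X(x,\cdot)$ is $2\pi$-periodic. Therefore
\[ \int_0^{2\pi}\frac{X_\alpha^2}{A_\alpha}\,d\alpha=\int_0^{2\pi}G(x,X)\,X_\alpha\,d\alpha=\int_{X(x,0)}^{X(x,2\pi)}G(x,y)\,dy=0,\]
and $X_\alpha=0$.
\end{proof}

It remains to read off the conclusions.

\begin{proof}[Proof of Theorem \ref{main}]
By the two propositions, $f=(ks,\varphi(x),A(\alpha))$, where $\varphi:\,]0,b[\,\to\,]0,b'[$ and $A:S^1\to S^1$ are diffeomorphisms. The function $\varphi$ is increasing because $f$ respects the face $\{x=0\}$. By \eqref{jets}, $A_\alpha=q_1\dot\varphi/p_1$ is positive and independent of $\alpha$, so $A(\alpha)=\alpha+\alpha_0$. This proves \eqref{form}. Now \eqref{contact} reduces to $q(s)\dot\varphi=p(s)$, whose derivative in $s$ is the equation in \eqref{ode}.

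Since $\zeta_\psi\circ f=ks+i\varphi(x)$, the two extreme stretches of $f$ are $k$ and $\dot\varphi$. By Lemma \ref{stretch}, $\dot\varphi\ge k$, and $\dot\varphi/k=K(\cdot,f)$ is bounded. Hence $h(s+ix)=ks+i\varphi(x)$ is quasiconformal, with $\ell_h=k$. It extends to a homeomorphism of the closed rectangles which respects their sides. So $g=\psi\circ h\circ\phi^{-1}$ is quasiconformal, has the stated boundary behaviour, and satisfies $\Pi\circ f=g\circ\Pi$. Finally,
\[ \frac{\rho_\phi}{\ell_g}\circ\phi=\frac1{a|\phi'|}\cdot\frac{|\phi'|}{k\,|\psi'\circ h|}=\frac1{a'|\psi'\circ h|}=\rho_\psi\circ g\circ\phi ,\]
which is $g_*\rho_\phi=\rho_\psi$.
\end{proof}

\begin{remark}\label{converse}
Conversely, let $\varphi$ be as in the theorem and define $f$ by \eqref{form}. Integrating the equation in \eqref{ode} from $s=a/2$ gives $P_\psi(ks,\varphi)\dot\varphi=P_\phi$, so $f$ is contact. By \eqref{metric} and Lemma \ref{stretch}, it is quasiconformal, with $K(\cdot,f)=\dot\varphi/k$ and $f_*\wt\rho_\phi=\wt\rho_\psi$.
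\end{remark}

\section{Uniqueness of the minimiser between cylinders}

\subsection{The lower bound for the mean distortion}

A Borel function $\rho\ge0$ is \emph{admissible} for a family $\Gamma$ of horizontal curves if $\int_\gamma\rho\,|dz|\ge1$ for every $\gamma\in\Gamma$. The \emph{modulus} $M(\Gamma)$ is the infimum of $\int\rho^4dL^3$ over admissible functions. We quote one standard fact \cite{KR2,BFP}: the Jacobian of a quasiconformal map is $(|Zf_1|^2-|\overline Zf_1|^2)^2=K(\cdot,f)^2\ell_f^4$. By a change of variables it gives
\begin{equation}\label{change}
\int(f_*\rho)^4\,dL^3=\int K(\cdot,f)^2\rho^4\,dL^3 .
\end{equation}

\begin{notation}
Let $C_{a,b}=\{(z,t)\mid 0<t<a,\ |z|^2<b\}$, and assume $b'>kb$. Let $\mathcal F$ be the set of quasiconformal maps from $C_{a,b}$ onto $C_{a',b'}$ which extend to homeomorphisms of the closures respecting the bottom disc, the top disc and the lateral surface. On $C_{a,b}$, let $\wt\rho_0=2|z|/a$, and let $\wt\Gamma_0$ be the family of horizontal helices
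\[ \gamma_z(t)=\big(ze^{-it/(2|z|^2)},t\big),\qquad 0<t<a,\quad 0<|z|^2<b .\]
Define $\wt\rho_0^{\,\prime}$ and $\wt\Gamma_0'$ in the same way on $C_{a',b'}$.
\end{notation}

The next lemma is the usual modulus estimate, as in \cite{BFP,Tim}.

\begin{lemma}\label{bound}
Every $f\in\mathcal F$ satisfies
\[ M(f(\wt\Gamma_0))\le M(\wt\Gamma_0')\le\int_{C_{a,b}}K(\cdot,f)^2\wt\rho_0^{\,4}\,dL^3 .\]
The second inequality is an equality if and only if $f_*\wt\rho_0=\wt\rho_0^{\,\prime}$.
\end{lemma}

\begin{proof}
Along a helix of $\wt\Gamma_0'$, the density $\wt\rho_0^{\,\prime}$ is constant and $\wt\rho_0^{\,\prime}|dz|=dt/a'$. So $\rho$ is admissible for $\wt\Gamma_0'$ exactly when its mean in $t$ along each helix is at least $\wt\rho_0^{\,\prime}$. The map $(z,t)\mapsto\gamma_z(t)$ preserves volume. By Jensen's inequality and Fubini's theorem, an admissible $\rho$ therefore satisfies $\int\rho^4\ge\int(\wt\rho_0^{\,\prime})^4$, with equality only if $\rho=\wt\rho_0^{\,\prime}$ almost everywhere. In particular, $M(\wt\Gamma_0')=\int(\wt\rho_0^{\,\prime})^4$.

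On horizontal vectors, $|dt|\le|d\Pi|=2|z||dz|$. So $\wt\rho_0$ and $\wt\rho_0^{\,\prime}$ are admissible for all horizontal curves which join the two discs of their cylinder. Hence $\wt\rho_0^{\,\prime}$ is admissible for $f(\wt\Gamma_0)$, which gives the first inequality. Also, for $\delta\in\wt\Gamma_0'$,
\[ \int_\delta f_*\wt\rho_0\,|dz|\ge\int_{f^{-1}(\delta)}\wt\rho_0\,|dz|\ge1 .\]
We conclude by applying the first paragraph and \eqref{change} to the continuous density $f_*\wt\rho_0$.
\end{proof}

\subsection{The case of equality}

Put $c=1/b-k/b'$, so that $0<c<1/b$. The map found in \cite[Section 2.1]{Tim} is
\[ f_0(z,t)=\left(\frac{\sqrt k\,z\,e^{ict/2}}{\sqrt{1-c|z|^2}},\ kt\right).\]

\begin{theorem}
For $f\in\mathcal F$, the following are equivalent:
\begin{enumerate}
\item[1)] $f$ minimises the mean distortion on $\mathcal F$ for the density $\wt\rho_0$;
\item[2)] $M(f(\wt\Gamma_0))=\int_{C_{a,b}}K(\cdot,f)^2\wt\rho_0^{\,4}\,dL^3$;
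\item[3)] $f$ is $f_0$ followed by a rotation around the vertical axis.
\end{enumerate}
\end{theorem}

\begin{proof}
Take for $\phi$ and $\psi$ the identity maps, so that $\wt\Omega$ and $\wt\Omega'$ are the cylinders without their axes. Then $\wt\rho_\phi=\wt\rho_0$, $\wt\rho_\psi=\wt\rho_0^{\,\prime}$, and
\[ s=t,\qquad x=|z|^2,\qquad m_\phi=\frac1{2x^2},\qquad \alpha=\theta+\frac{s-a/2}{2x}.\]
The equation in \eqref{ode} says that $1/x-k/\varphi(x)$ is constant. Letting $x\to b$, we see that the constant is $c$, so $\varphi(x)=kx/(1-cx)$. With this $\varphi$, formula \eqref{form} sends $\theta$ to $\theta+c(t-a/2)/2+\alpha_0$. It thus describes exactly the maps in 3).

These maps are smooth diffeomorphisms of the closed cylinders, and $\dot\varphi/k=(1-cx)^{-2}$ is bounded and at least $1$. By Remark \ref{converse}, and by continuity at the axis, they belong to $\mathcal F$ and carry $\wt\rho_0$ to $\wt\rho_0^{\,\prime}$. They also send $\wt\Gamma_0$ onto $\wt\Gamma_0'$, since the helices are the curves on which $x$ and $\alpha$ are constant. So both inequalities of Lemma \ref{bound} are equalities for them. Hence 3) implies 1) and 2), and the minimum of the mean distortion is $M(\wt\Gamma_0')$.

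Now assume 1) or 2). By Lemma \ref{bound}, $f_*\wt\rho_0=\wt\rho_0^{\,\prime}$. The densities $\wt\rho_0$ and $\wt\rho_0^{\,\prime}$ vanish exactly on the axes, so $f$ maps axis onto axis and restricts to an element of $\mathcal F_{\phi,\psi}$. Theorem \ref{main} gives 3).
\end{proof}

We close with the other basic case of Theorem \ref{main}, computed as in \cite{Tim}.

\begin{example}
Let $\phi$ and $\psi$ be the exponential map, with $b=b'=\pi$ and $k<1$. Then $\wt\Omega$ and $\wt\Omega'$ are spherical annuli without the vertical axis, and $m_\phi=m_\psi=1/(2\sin^2x)$. The equation in \eqref{ode} integrates to $k\cot\varphi=\cot x+D$. The condition $\dot\varphi\ge k$ becomes
\[ k^2+D^2+2D\cot x\le1\qquad(0<x<\pi),\]
which forces $D=0$. So a map satisfying the hypotheses of Theorem \ref{main} is determined up to a rotation, and it satisfies $k\cot\varphi=\cot x$, as does the radial stretch map of \cite{BFP}.
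\end{example}

\end{document}
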